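# The exact distance between the β-Delaunay and Gaussian-Delaunay tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rescaled β- and β′-Delaunay tessellations of $\mathbb R^{d-1}$ are known to converge to the Gaussian-Delaunay tessellation in every fixed ball. We show that the total variation distance in the ball of radius $R\ge1$ has order $\min(1,R^{(d-1)/2}/\beta)$, uniformly in $R$, and we find its exact asymptotics. In particular, convergence holds in growing balls if and only if $R=o(\beta^{2/(d-1)})$, and the transition has a Gaussian profile.

## 1. Introduction

Put $n=d-1\ge1$. The *skeleton* of a tessellation is the union of the boundaries of its cells. Let $\mathscr S_\beta$ be the skeleton of either the β-Delaunay or the β′-Delaunay tessellation of $\mathbb R^n$ [1], rescaled as in [2]. Let $\mathscr S$ be the skeleton of the Gaussian-Delaunay tessellation. With $B_R$ the closed centred ball of radius $R$, define
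$$\Delta_\beta(R)=d_{TV}(\mathscr S_\beta\cap B_R,\ \mathscr S\cap B_R).$$
This is the minimum, over all couplings, of the probability that the two skeletons differ in $B_R$.

**Previous results.** Gusakova, Kabluchko and Thäle [2, Theorem 4.2] proved that $\mathscr S_\beta\to\mathscr S$ weakly. Their proof gives $\Delta_\beta(R)\to0$ for fixed $R$. Gusakova and in Wolde-Lübke [3, Theorem 3.3] extended this fixed-window convergence to general sequences of Poisson–Laguerre tessellations and their duals, under local $L^1$ convergence of the height densities and a tail condition. Both theorems are qualitative. I know of no earlier rate, lower bound or statement about growing windows for this convergence.

**New results.** Let $\Phi$ be the standard normal distribution function, and put $\Psi(t)=2\Phi(t/2)-1$. The symbol $\sim$ means that the ratio tends to $1$.

**Theorem 1.** There are positive constants $c,C,\beta_0,\kappa,\kappa_*$, depending only on $n$ and common to the β and β′ models, with the following properties.

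**(a)** For all $\beta\ge\beta_0$ and $R\ge1$,
$$c\min(1,R^{n/2}/\beta)\le\Delta_\beta(R)\le C\min(1,R^{n/2}/\beta).$$

**(b)** For fixed $R\ge1$, $\beta\Delta_\beta(R)$ converges to a limit in $(0,\infty)$.

**(c)** If $\beta\to\infty$ and $R\to\infty$, at any relative speed, then
$$\Delta_\beta(R)\sim\Psi\big(\kappa|B_R|^{1/2}/\beta\big).$$

**(d)** Replace $\mathscr S_\beta$ by $\lambda_\beta\mathscr S_\beta$, where $\lambda_\beta\to1$. The lower bound in (a) still holds for large $\beta$. As $\beta,R\to\infty$, the distance is at least $(1-o(1))\Psi(\kappa_*|B_R|^{1/2}/\beta)$, and this is attained by a suitable $\lambda_\beta=1+O(1/\beta)$.

Thus the tessellations can be made to coincide in $B_R$ with probability tending to one exactly when $R=o(\beta^{2/n})$. The constants $\kappa,\kappa_*$ are expressed below through a Fisher information per unit volume. I do not have closed forms for them.

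### The models and a two-parameter theorem

A point $(v,u)\in\mathbb R^n\times\mathbb R$ has *position* $v$ and *height* $u$. Our heights are half those of [2]. Any $n+1$ points with affinely independent positions lie on the graph of a unique function
$$H_\sigma(x)=r-|x-w|^2/2,$$
where $\sigma$ denotes the convex hull of the positions. We call $(w,r)$ the *apex*. The simplex $\sigma$ is a *cell* of a configuration $\eta$ if these $n+1$ points belong to $\eta$ and no point of $\eta$ lies strictly below $H_\sigma$.

Let $a=2(2\pi)^{-d/2}$. For small $p=(\theta,s)\in\mathbb R^2$ put
$$f_p(u)=a(1+\theta e^su)^{1/\theta}\,\mathbf 1\{1+\theta e^su>0\},\qquad f_{(0,s)}(u)=a\exp(e^su).$$
Under $\mathbb P_p$, let $\eta$ be a Poisson process with intensity $f_p(u)\,dv\,du$. Up to a dilation and a shift of heights, this is the β model ($\theta=1/\beta$), the β′ model ($\theta=-1/\beta$) or the Gaussian model ($\theta=0$). By [1, 2], its cells form a stationary, locally finite, face-to-face tessellation.

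We write $\mathbb P=\mathbb P_0$ and $\mu=ae^u\,dv\,du$. Expectations and norms refer to $\mathbb P$. For compact $W$, let $D_W$ be the set of cells meeting $W$, and let $Y_W$ be the skeleton intersected with $W$. Let $\Delta(p,R)$ be the total variation distance between the laws of $Y_{B_R}$ under $\mathbb P_p$ and $\mathbb P$.

**Theorem 2.** There are centred square-integrable random vectors $\ell_{B_R}$ in $\mathbb R^2$ such that
$$J=\lim_{R\to\infty}\operatorname{Cov}(\ell_{B_R})/|B_R|$$
exists and is positive definite. Moreover:

1. If $p\to0$, $p\ne0$, and $R\ge1$ stays bounded, then $\Delta(p,R)\sim\frac12\mathbb E|p\cdot\ell_{B_R}|\asymp|p|$.
2. If $p\to0$, $p\neq0$, and $R\to\infty$, then $\Delta(p,R)\sim\Psi\big((|B_R|\,p^{\mathsf T}Jp)^{1/2}\big)$.

**Proof of Theorem 1 from Theorem 2.** Passing to subsequences on which $R$ is bounded or tends to infinity shows that $\Delta(p,R)\asymp\min(1,|p|R^{n/2})$, uniformly for small $p$ and $R\ge1$.

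By [2, Section 4.1], $\mathscr S_\beta$ is generated by the height density $a_\beta(1+\theta u)^{1/\theta}$, where $\theta=\pm1/\beta$ and $a_\beta\to a$. Dilation by $\lambda$ is induced by $(v,u)\mapsto(\lambda v,\lambda^2u)$. It gives the density $\lambda^{-n-2}a_\beta(1+\theta\lambda^{-2}u)^{1/\theta}$. This is a translate of $f_{(\theta,s)}$ with
$$s=-(2+(n+2)\theta)\log\lambda+\theta\log(a_\beta/a).$$
Translating all heights does not change the cells. For $\lambda=1$ we have $s=o(\theta)$, so (a)–(c) follow with $\kappa^2=J_{11}$.

For (d), use $|p|\ge1/\beta$ and $\min_s p^{\mathsf T}Jp=\kappa_*^2\theta^2$, where $\kappa_*^2=\det J/J_{22}$. The minimum is attained asymptotically by $\lambda=1+\theta J_{12}/(2J_{22})$. ∎

**Method.** The tessellation shows neither the heights nor the points that fail to be vertices, so its likelihood is not explicit. We sandwich it between two families of independent observations on large cubes. The main step, Proposition 7, shows that the two families carry almost the same information. It rests on the fact that the heights are log-concave given the cells.

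Several ingredients have precedents. Lemma 3 is a version of the localisation in [2], and Lemma 8 is a standard argument of Le Cam's theory [6]. Adding sparse side information is inspired by Montanari's pinning argument [7]. The separation argument is in the spirit of disagreement percolation [8]. For a related use of Poincaré inequalities to obtain approximate independence, see [9].

Below, $c,C$ are positive constants depending only on $n$. We use the Mecke formula and the marking theorem for Poisson processes freely [10].

## 2. Localisation and scores

Throughout, $k$ exceeds a large constant depending on $n$. Write $W^{+t}$ for the closed $t$-neighbourhood of $W$, and put $\eta^k=\eta\cap(\mathbb R^n\times[-k^2,k])$. A *$k$-cell* is a cell of $\eta^k$ with apex height $r\le k$. Define $D_W^k$ and $Y_W^k$ using $k$-cells in place of cells.

For a $k$-cell, $\{H_\sigma\ge-k^2\}$ is a ball of radius at most $2k$ that contains $\sigma$. This gives the following locality property.

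**(L)** A $k$-cell has diameter at most $4k$. The $k$-cells containing $y$ are determined by the points of $\eta^k$ over $B(y,4k)$.

Put
$$\Gamma_k(W)=\{(v,u):u<-k^2,\ u\le k-\tfrac12(\operatorname{dist}(v,W)-3k)_+^2\}.$$
Let $G_k(W)$ be the event that $\eta\cap\Gamma_k(W)=\emptyset$ and that every unit lattice cube meeting $W^{+3k}$ carries a point of height at most $k/2$.

Let $\varphi(u)=(-u^2/2,\ u)$. For $|p|\le k^{-4}$ and $|u|\le k^2$, Taylor's formula shows that $f_p/f_0$ lies between two positive constants, and that
$$f_p(u)/f_0(u)-1=p\cdot\varphi(u)+O(|p|^2k^8).\tag{1}$$

**Lemma 3.** Let $W$ lie in a ball of radius $R\ge1$, and let $|p|\le k^{-4}$. Then $\mathbb P_p(G_k(W)^c)\le CR^ne^{-ck^2}$. On $G_k(W)$ we have $D_W=D_W^k$, and these cells have apex height at most $k-2$.

*Proof.* There are at most $C(R+k)^n$ cubes, and each fails with probability at most $\exp(-ce^{k/2})$. For $x\ge0$ we have $f_p(-x)\le a(1+x/(2k^2))^{-k^2}$. So the mean number of points in $\Gamma_k(W)$ is at most
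$$C\int_{k^2}^\infty(R+\sqrt x)^n\big(1+x/(2k^2)\big)^{-k^2}dx\le CR^ne^{-ck^2}.$$

If a $k$-cell $\sigma$ meets $W$, the region below $H_\sigma$ and below height $-k^2$ lies in $\Gamma_k(W)$. Hence
$$\eta\cap\Gamma_k(W)=\emptyset\quad\Longrightarrow\quad D_W^k\subset D_W.\tag{2}$$

Conversely, assume $G_k(W)$, and let $\sigma$ be a cell with apex $(w,r)$ containing $y\in W$. Some vertex $v$ satisfies $\langle v-y,y-w\rangle\ge0$, so its height is at most $H_\sigma(y)-|v-y|^2/2$. This point is not in $\Gamma_k(W)$, and therefore $H_\sigma(y)\ge-k^2$.

Suppose $|w-y|>3k$, and let $y'\in[y,w]$ be at distance $3k$ from $y$. On the unit cube containing $y'$ we have $|x-w|\le|y-w|-2k$, so $H_\sigma\ge H_\sigma(y)+4k^2>k/2$ there. That cube then carries a point below $H_\sigma$, a contradiction.

Thus $|w-y|\le3k$. The cube containing $w$ now gives $r\le(k+n)/2\le k-2$. A vertex of height below $-k^2$ would lie in $\Gamma_k(W)$. So $\sigma$ is a $k$-cell. ∎

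**Lemma 4.** If random elements $X,X'$ of the same space satisfy $\mathbb P(X\ne X')\le q$, then
$$\|\mathbb E[S|X]-\mathbb E[S|X']\|_2\le C\|S\|_4\,q^{1/6}.$$

*Proof.* We may take $S$ real. Write the conditional expectations as $g(X)$ and $g'(X')$, and put $\psi=\operatorname{sign}(g-g')$. On $\{X=X'\}$,
$$|g(X)-g'(X')|=\psi(X)g(X)-\psi(X')g'(X').$$
The right side has expectation $\mathbb E[(\psi(X)-\psi(X'))S]$. Cauchy–Schwarz on $\{X\neq X'\}$ therefore gives $\|g(X)-g'(X')\|_1\le6\|S\|_2\sqrt q$. Now use $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$. ∎

For bounded Borel $A\subset\mathbb R^n$, put $S_A^k=\int_{A\times[-k^2,k]}\varphi\,d(\eta-\mu)$. The moment formulas for compensated Poisson integrals give
$$\|S_A^k\|_2\le Ce^k|A|^{1/2},\qquad\|S_A^k\|_4\le Ce^k(1+|A|)^{1/2}.\tag{3}$$

Let $W$ be a ball of radius $R\ge1$, and write $S_k=S^k_{W^{+4k}}$. For $k\le k'\le k+1$, the difference $S_{k'}-S_k$ is centred and independent of $Y^k_W$. Lemmas 3 and 4 give $\|\mathbb E[S_{k'}-S_k|Y_W]\|_2\le CR^ne^{-ck^2}$. Hence the *score*
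$$\ell_W=\lim_{k\to\infty}\mathbb E[S_k|Y_W]$$
exists in $L^2$, and
$$\|\ell_W-\mathbb E[S_A^k|Y_W^k]\|_2\le CR^ne^{-ck^2}\qquad\text{whenever }A\supset W^{+4k}.\tag{4}$$
Here enlarging $A$ beyond $W^{+4k}$ does not change the conditional expectation, by (L). Letting $k\to\infty$ and using Lemma 4 again, we get $\mathbb E[\ell_W|Y_{W'}]=\ell_{W'}$ for balls $W'\subset W$ of radius at least $1$.

Next, let $g=f_p/f_0-1$ on $A\times[-k^2,k]$, and $g=0$ elsewhere. The likelihood ratio of $\eta^k$ over $A$ is $\Lambda=e^{-\int g\,d\mu}\prod_{x\in\eta}(1+g(x))$. If $|A|\ge1$ and $\delta:=|p||A|^{1/2}e^k\le1$, then
$$\|\Lambda-1-p\cdot S_A^k\|_2\le C\delta^2,\qquad\|\Lambda-1\|_4\le C\delta.\tag{5}$$
To see this, note that (1) gives $|g|\le1$, $b:=\int g^2d\mu\le\delta^2$ and $\int g^4d\mu\le C\delta^4$. We have $\|\Lambda-1-\int g\,d(\eta-\mu)\|_2^2=e^b-1-b$, which together with (1) gives the first bound. Expanding $\mathbb E\Lambda^j=\exp\int((1+g)^j-1-jg)\,d\mu$ for $j\le4$ gives $\mathbb E(\Lambda-1)^4=\int g^4d\mu+O(b^2)$, which is the second.

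**Lemma 5.** Uniformly for $1\le R\le|p|^{-1/(2n)}$, as $p\to0$,
$$\Delta(p,R)=\tfrac12\mathbb E|p\cdot\ell_{B_R}|+O(|p|^{4/3}).$$

*Proof.* Take $k=(\log(1/|p|))^{2/3}$ and $A=B_{R+4k}$. The distance between the two laws of $Y^k_{B_R}$ is $\frac12\mathbb E\big|\mathbb E[\Lambda-1|Y_{B_R}^k]\big|$. In (5) we have $\delta^2\le|p|^{3/2-o(1)}$. The errors in Lemma 3 and in (4) are smaller than every power of $|p|$. ∎

## 3. The score does not vanish

**Lemma 6.** For every $\alpha\in\mathbb R^2\setminus\{0\}$,
$$\mathbb E|\alpha\cdot\ell_{B_1}|>0\qquad\text{and}\qquad\liminf_{R\to\infty}R^{-n}\|\alpha\cdot\ell_{B_R}\|_2^2>0.$$

*Proof.* Let $\psi$ be a bounded symmetric function on $B_1^{n+1}$. Let $F$ be the sum of $\psi(v_0,\dots,v_n)$ over the cells $\operatorname{conv}(v_0,\dots,v_n)$ contained in the interior of $B_1$. This is a function of $Y_{B_1}$. On $G_k(B_1)$, all these cells have their vertices among the points of $\eta^k$ over $B_1$, whose number is Poisson with mean $O(e^k)$. Lemma 3 therefore gives $F\in L^2$.

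Put $\phi=\alpha\cdot\varphi$, and let $\Pi$ be the region below the paraboloid through $(v_i,u_i)_{i=0}^n$. Apply the Mecke formula to $\mathbb E[F\,\alpha\cdot S_k]$ and let $k\to\infty$. This gives
$$\mathbb E[F\,\alpha\cdot\ell_{B_1}]=\frac1{(n+1)!}\int_{(B_1\times\mathbb R)^{n+1}}\psi\,e^{-\mu(\Pi)}\Big(\sum_i\phi(u_i)-\int_\Pi\phi\,d\mu\Big)d\mu^{n+1}.\tag{6}$$
The following change of variables also justifies dominated convergence here.

Let $\bar v$ be the barycentre and $y_i=v_i-\bar v$. Substitute $u_i=r-|y_i-z|^2/2$, so that the apex is $(\bar v+z,r)$. The Jacobian is $n!$ times the volume of the simplex. Both $\mu(\Pi)=a(2\pi)^{n/2}e^r$ and $\int_\Pi\phi\,d\mu$ depend only on $r$. Moreover,
$$\sum_iu_i=(n+1)r-\tfrac{n+1}2|z|^2-\tfrac12\sum_i|y_i|^2.$$
So the weight in (6) is an almost everywhere positive function $q(v_0,\dots,v_n)$ times a fixed probability density in $(z,r)$ with all moments finite. Thus (6) equals $\int_{B_1^{n+1}}\psi\,q\,P$, where
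$$P=\mathbb E_{z,r}\sum_i\phi\big(r-|y_i-z|^2/2\big)-\text{const}.$$
This is a polynomial with quartic part $-\frac{\alpha_1}8\sum|y_i|^4$. If $\alpha_1=0$, its quadratic part is $-\frac{\alpha_2}2\sum|y_i|^2$. Hence $P\not\equiv0$, and the choice $\psi=P$ makes (6) positive. This proves the first claim.

For $x\in\mathbb Z^n\cap B_{R-1}$, put $F_x=\operatorname{sign}(\alpha\cdot\ell_{B_1+x})$. Then $\mathbb E[F_x\,\alpha\cdot\ell_{B_R}]=\mathbb E|\alpha\cdot\ell_{B_1}|$. Property (L) and Lemma 3, with $k$ a small multiple of $|x-x'|$, give $|\operatorname{Cov}(F_x,F_{x'})|\le Ce^{-c|x-x'|^2}$. So $\operatorname{Var}\sum_xF_x\le CR^n$. Since $\ell_{B_R}$ is centred, Cauchy–Schwarz proves the second claim. ∎

For $1\le R\le R_0$, Jensen's inequality places $\mathbb E|p\cdot\ell_{B_R}|$ between $\mathbb E|p\cdot\ell_{B_1}|$ and $\mathbb E|p\cdot\ell_{B_{R_0}}|$. By Lemma 6, both are norms in $p$. Together with Lemma 5, this proves part 1 of Theorem 2.

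## 4. Boundary data carry little information

From now on $L$ is large and $k=(\log L)^{2/3}$. A quantity is *negligible* if it is $O(L^{-j})$ for every $j$. Thus $e^k=L^{o(1)}$, while $e^{-ck^2}$ is negligible.

Let $Q$ be a closed cube of side $L$, and put $\mathsf d(x)=\operatorname{dist}(x,Q^c)$. Let $Q^-=\{\mathsf d\ge4k\}$. The *frame* of $Q$ is $\{x\in Q:\mathsf d(x)\le8k\}$, and $\eta^\partial$ denotes the part of $\eta^k$ over the frame. Define
$$T=D^k_{Q^-},\qquad T^+=(T,\eta^\partial),\qquad m=\mathbb E[S_Q^k|T],\qquad m^+=\mathbb E[S_Q^k|T^+].$$
By (L), these are all functions of $\eta^k$ over $Q$.

**Proposition 7.** $\|m^+-m\|_2^2\le CL^{n-1/8}$.

We use the Brascamp–Lieb inequality [4, Theorem 4.1], see also [5], in the following form. Suppose a probability density on an open convex set is proportional to $e^{-U_0-U_1}$, where $U_0$ is smooth with positive definite Hessian and $U_1$ is convex. Then, for bounded locally Lipschitz $F$,
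$$\operatorname{Var}F\le\mathbb E\langle(\nabla^2U_0)^{-1}\nabla F,\nabla F\rangle.\tag{7}$$
The nonsmooth case follows from the smooth one by mollifying on an exhausting sequence of compact convex subsets.

*Proof of Proposition 7.* Put $K=\lfloor L^{1/4}\rfloor$ and $\varepsilon=L^{-1/20}$. Define shells and a core by
$$A_j=\{jK\le\mathsf d<(j+1)K\}\quad(1\le j\le K),\qquad Q^\circ=\{\mathsf d\ge(K+1)K\}.$$
Let $D=D_{Q^-}$, and let $S$ be either component of $S^k_{Q^\circ}$. We have $|Q\setminus Q^\circ|\le CL^{n-1/2}$. By (3) and Lemmas 3 and 4, it suffices to prove
$$\|\mathbb E[S|D,\eta^\partial]-\mathbb E[S|D]\|_2^2\le L^{n-3/20+o(1)}.\tag{8}$$
We will find a shell in which a noisy observation of the heights says little about $S$, yet decouples the core from the frame.

**Step 1: the conditional law given $D$.** Let $V$ be the vertex set of $D$, let $\mathbf u=(u_v)_{v\in V}$ be the vertex heights, and let $\omega$ be the rest of $\eta$.

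A possible value of $D$ is a finite family of simplices that meet $Q^-$ and cover a neighbourhood of it. Cells have disjoint interiors, so $D$ equals such a family exactly when all its members are cells. The Mecke formula, applied to the vertices, shows that the law of $(\mathbf u,\omega)$ given $D$ is proportional to
$$\chi(\mathbf u,\omega)\prod_{v\in V}e^{u_v}du_v\ \mathbb P(d\omega),\qquad\chi=\mathbf 1\{\text{every }\sigma\in D\text{ is a cell}\}.\tag{9}$$

Each $H_\sigma(x)$ is affine in $\mathbf u$. Put $H=\max_{\sigma\in D}H_\sigma$. Then $\chi=1$ means that $\omega$ has no point below $H$ and that $\mathbf u$ lies in the convex polyhedron
$$\mathcal P=\{\mathbf u:u_v\ge H_\sigma(v)\text{ for all }v\in V,\ \sigma\in D\}.$$
For $\mathbf u\in\mathcal P$ we have $H=H_\sigma$ on $\sigma$, because $H_\sigma-H_{\sigma'}$ is affine in $x$ and nonnegative at the vertices of $\sigma$. Also, $H(x)+|x|^2/2$ is convex in $x$.

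Given $(D,\mathbf u)$, the process $\omega$ is Poisson with intensity $\mu$ restricted to the region above $H$. Given $D$, the density of $\mathbf u$ on $\mathcal P$ is proportional to
$$\exp\Big(\sum_vu_v-a\int_{\mathbb R^n}e^{H(x)}dx\Big).$$
Let $\Omega=\bigcup_{\sigma\in D}\sigma$. The integral over $\Omega^c$ is convex in $\mathbf u$, so (7) applies with $U_0=a\int_\Omega e^H$. The Hessian form of $U_0$ is
$$\mathcal E(b)=a\int_\Omega e^H\,\bar b^2\,dx,\qquad b\in\mathbb R^V,$$
where $\bar b$ is the interpolation of $b$ that is affine on each simplex. This form is positive definite.

For $v\in V\cap\bigcup_jA_j$, let $\rho_v$ be the minimum of $1$ and the altitudes from $v$ in the cells with vertex $v$. These cells belong to $D$ and cover $B(v,\rho_v)$. We claim that
$$\sum_{v\in V\cap\bigcup_jA_j}\rho_v^ne^{u_v}b_v^2\le C\mathcal E(b).\tag{10}$$

For a unit vector $z$ and $0\le t\le\rho_v$, we can write $H(v+tz)=u_v+t\,l(z)-t^2/2$. Convexity gives $l(z)+l(-z)\ge0$. So for at least half of the directions, $H\ge u_v-\frac12$ along the whole segment. Along each segment $\bar b$ is affine, and
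$$\inf_{b'\in\mathbb R}\int_0^{\rho_v}(b_v+tb')^2t^{n-1}dt=c\rho_v^nb_v^2.$$
Therefore $\int_{B(v,\rho_v)}e^H\bar b^2\ge c\rho_v^ne^{u_v}b_v^2$. Almost every point lies in at most $n+1$ of these balls, and (10) follows.

**Step 2: a shell that reveals little.** Attach to the points of $\eta$ independent noise variables $\xi$ with density $\nu(t)=\cos^2(\pi t/2)$ on $[-1,1]$. Let $\mathcal N$ be its distribution function, and put $\nu_\varepsilon(t)=\nu(t/\varepsilon)/\varepsilon$. Note that $\sqrt\nu$ is Lipschitz and $\nu^2/\mathcal N$ is bounded.

The observation $Z_j$ reports:

- for each $v\in V\cap A_j$, the number $z_v=\rho_v^{n/2}e^{u_v/2}+\varepsilon\xi$;
- for each $(x,h)\in\omega$ with $x\in A_j$, the pair $(x,h+\varepsilon\xi)$, provided $h+\varepsilon\xi\le k+1$.

Given $(D,\mathbf u)$, the $Z_j$ are independent. The reported pairs form a finite Poisson process on $A_j\times(-\infty,k+1]$ with intensity
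$$\lambda(x,y)=a\int_{H(x)}^\infty e^h\nu_\varepsilon(y-h)\,dh\ \ge\ ae^{H(x)}\mathcal N\Big(\frac{y-H(x)}\varepsilon\Big).$$
Since $\partial\lambda/\partial H=-ae^H\nu_\varepsilon(y-H)$, we obtain $\int(\partial\lambda/\partial H)^2\lambda^{-1}dy\le C\varepsilon^{-1}e^H$.

The square roots of $\lambda$ and of the densities of the $z_v$ are locally Lipschitz in $\mathbf u$, with locally bounded supports. At each $\mathbf u\in\operatorname{int}\mathcal P$ they are differentiable for almost every observation. So the law of $Z_j$ is differentiable in quadratic mean, and its Fisher information in the direction $b$ satisfies
$$I_j(b)\le C\varepsilon^{-2}\Big(\sum_{v\in V\cap A_j}\rho_v^ne^{u_v}b_v^2+\int_{A_j}e^H\bar b^2\Big).$$
By (10), $\sum_jI_j(b)\le C\varepsilon^{-2}\mathcal E(b)$.

Let $F_j$ be bounded functions of $(D,Z_j)$, and put $\bar F_j=\mathbb E[F_j|D,\mathbf u]$. These are locally Lipschitz in $\mathbf u$. The Cramér–Rao inequality gives $(\partial_b\bar F_j)^2\le I_j(b)\operatorname{Var}(F_j|D,\mathbf u)$. By Cauchy–Schwarz,
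$$\Big(\partial_b\sum_j\bar F_j\Big)^2\le C\varepsilon^{-2}\mathcal E(b)\sum_j\operatorname{Var}(F_j|D,\mathbf u).$$
Apply (7) to $\sum_j\bar F_j$. With the law of total variance and the conditional independence of the $Z_j$, this yields
$$\operatorname{Var}\Big(\sum_jF_j\,\Big|\,D\Big)\le C\varepsilon^{-2}\sum_j\operatorname{Var}(F_j|D).\tag{11}$$
By truncation, (11) extends to square-integrable $F_j$.

Take $F_j=\mathbb E[S|D,Z_j]-\mathbb E[S|D]$. Then
$$\sum_j\|F_j\|_2^2=\mathbb E\Big[S\sum_jF_j\Big]\le C\varepsilon^{-1}\|S\|_2\Big(\sum_j\|F_j\|_2^2\Big)^{1/2}.$$
Hence some deterministic index $j$ satisfies
$$\|\mathbb E[S|D,Z_j]-\mathbb E[S|D]\|_2^2\le\frac{C\|S\|_2^2}{\varepsilon^2K}\le L^{n-3/20+o(1)}.\tag{12}$$
Fix this index, and write $A=A_j$ and $Z=Z_j$.

**Step 3: factorisation.** By (9) and the marking theorem, the law of $\eta$ given $(D,Z)$ is proportional to $\chi\,d\mathsf M$. Here $\mathsf M$ is the σ-finite product measure with the following factors.

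- A vertex $v\notin A$ has height measure $e^u\,du$.
- A vertex $v\in A$ has height measure $e^u\nu_\varepsilon(z_v-\rho_v^{n/2}e^{u/2})\,du$.
- A reported pair $(x,y)$ gives a point at $x$ with height measure $e^h\nu_\varepsilon(y-h)\,dh$.
- The unreported points of $\omega$ form a Poisson process. Over $A$, all their heights exceed $k$.

In particular, $\mathsf M$ factorises over every partition of $\mathbb R^n$ into two Borel sets.

Let $\chi_\sigma$ be the indicator that $\sigma$ is a $k$-cell. Let $E$ be the event that $\eta\cap\Gamma_k(Q^-)=\emptyset$ and $\chi_\sigma=1$ for all $\sigma\in D$. Then $E\supset G_k(Q^-)$, so $\mathbb P(E^c)$ is negligible. By (2), the law of $\eta$ given $(D,Z)$ and $E$ is proportional to
$$\mathbf 1\{\eta\cap\Gamma_k(Q^-)=\emptyset\}\prod_{\sigma\in D}\chi_\sigma\ d\mathsf M.\tag{13}$$
Here $\chi_\sigma$ depends only on the points over the ball $B_\sigma$ of radius $4k$ about the barycentre of $\sigma$.

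Call $\sigma$ *settled* if $\chi_\sigma=1$ holds $\mathsf M$-almost everywhere. Let $O$ be the union of $Q^\circ$ and those connected components of $\bigcup_{\sigma\text{ unsettled}}B_\sigma$ that meet $Q^\circ$. Let $E'$ be the event that $O$ misses the frame. Both $O$ and $E'$ are determined by $(D,Z)$.

Every unsettled ball lies in $O$ or in $O^c$, so (13) factorises over $O$ and $O^c$. Therefore
$$\mathbb E[S|D,Z,\mathbf 1_E,\eta^\partial]=\mathbb E[S|D,Z,\mathbf 1_E]\qquad\text{on }E\cap E'.\tag{14}$$

**Step 4: $E'$ fails with negligible probability.** Put $\gamma=\varepsilon^{1/(n+3)}$, and partition $\mathbb R^n$ into boxes of side $k$. Call a box *regular* if the points of $\eta^k$ over its $8k$-neighbourhood satisfy:

- **(R1)** all heights are at least $\log\gamma$;
- **(R2)** each position has distance at least $\gamma$ from the affine hull of any $n$ others;
- **(R3)** each point has vertical distance at least $\gamma$ from the paraboloid through any $n+1$ others.

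The mean number of points involved is $L^{o(1)}$. Given the other points involved, each violation confines one point to a set of $\mu$-measure at most $\gamma L^{o(1)}$. By the Mecke formula, a box is irregular with probability at most $\gamma L^{o(1)}=o(1)$.

*Claim.* On $G_k(Q^-)$, if $B_\sigma\subset A$ and the barycentre of $\sigma$ lies in a regular box, then $\sigma$ is settled.

To prove this, compare the actual configuration with an $\mathsf M$-typical one, whose quantities carry primes. For $v\in V\cap B_\sigma$, all cells at $v$ lie within $8k$ of the barycentre. So (R1) and (R2) give $\rho_v^{n/2}e^{u_v/2}\ge\gamma^{(n+1)/2}$. This number changes by at most $2\varepsilon$, whence $|u_v'-u_v|\le C\gamma^3$. The heights of the other reported points change by at most $2\varepsilon$.

By (R2), the barycentric coordinates of $\sigma$ have gradients of norm at most $1/\gamma$. So the affine function $H_\sigma'-H_\sigma$ has gradient $O(\gamma^2)$ and is $O(k\gamma^2)$ on $B_\sigma$. The old apex lies over $B_\sigma$ and has height at most $k-2$, so the new apex has height at most $k-1$. The new vertex heights of $\sigma$ lie in $[-k^2,k]$, because $\log(1/\gamma)=o(k^2)$.

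Suppose a point of the new configuration has height at least $-k^2$ and lies strictly below $H'_\sigma$. It lies over $B_\sigma\subset A$ and has height below $k-1$, so it is a vertex or a reported point. Its actual height is at most $k$, and it is at least $-k^2$ on $G_k(Q^-)$. Since $\sigma$ is a cell, (R3) shows that the point actually lies at least $\gamma$ above $H_\sigma$. This is impossible, because $k\gamma^2=o(\gamma)$. The claim follows.

If $E'$ fails, a chain of intersecting unsettled balls crosses $A$. On $G_k(Q^-)$, the claim then gives a sequence of $i=\lceil cK/k\rceil$ distinct irregular boxes meeting $Q$, with consecutive boxes within distance $8k$. There are at most $L^nC^i$ such sequences. Each contains at least $ci$ boxes with disjoint $8k$-neighbourhoods, and these are irregular independently. The total probability is at most $L^n(o(1))^i$, which is negligible.

**Conclusion.** By Step 4, (3) and Hölder's inequality, the two sides of (14) differ negligibly in $L^2$. Lemma 4 allows us to replace $\mathbf 1_E$ by the constant $1$ on both sides, again with negligible error. By Jensen's inequality,
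$$\|\mathbb E[S|D,\eta^\partial]-\mathbb E[S|D]\|_2\le\|\mathbb E[S|D,Z,\eta^\partial]-\mathbb E[S|D]\|_2 .$$
The right side therefore equals $\|\mathbb E[S|D,Z]-\mathbb E[S|D]\|_2$ up to a negligible error. Now (12) gives (8). ∎

## 5. Completion of the proof of Theorem 2

### The sandwich

Tile $\mathbb R^n$ by translates $Q_i$ of $Q$, with corresponding $T_i,T_i^+,m_i,m_i^+$. Under every $\mathbb P_p$, the observations in different cubes are independent, and they are identically distributed up to translation.

For $L^2\le R\le L^4$, put
$$\mathcal I^-=\{i:Q_i\subset B_R\},\qquad\mathcal I^+=\{i:Q_i\cap B_{R+4k}\ne\emptyset\}.$$
Both sets have cardinality $|B_R|L^{-n}(1+O(1/L))$. We use two facts.

**(S1)** $Y^k_{B_R}$ is a function of $(T_i^+)_{i\in\mathcal I^+}$. Indeed, let $y\in B_R$. If $y$ lies in some $Q_i^-$, the $k$-cells containing it are listed in $T_i$. Otherwise $B(y,4k)$ is covered by frames, and (L) applies.

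**(S2)** On $G_k(B_R)$, the family $(T_i)_{i\in\mathcal I^-}$ is a fixed function of $Y^k_{B_R}=Y_{B_R}$. Indeed, the cells meeting $Q_i^-$ then lie in $Q_i$. They are exactly those closures of components of $B_R\setminus Y_{B_R}$ that meet $Q_i^-$.

Condition $\sum_{i\in\mathcal I^+}S^k_{Q_i}$ on each of these three observations. By Jensen's inequality, Lemmas 3 and 4, and (4), we get for unit vectors $\alpha$ and $q\in\{1,2\}$, up to negligible errors,
$$\Big\|\sum_{i\in\mathcal I^-}\alpha\cdot m_i\Big\|_q\le\|\alpha\cdot\ell_{B_R}\|_q\le\Big\|\sum_{i\in\mathcal I^+}\alpha\cdot m_i^+\Big\|_q.\tag{15}$$

### Existence of $J$

Put $J_L=L^{-n}\operatorname{Cov}(m)$. By (3), $\|J_L\|\le L^{o(1)}$. Also, $\operatorname{Cov}(m^+)=\operatorname{Cov}(m)+\operatorname{Cov}(m^+-m)$. Proposition 7 and (15) with $q=2$ give
$$\big\|\operatorname{Cov}(\ell_{B_R})/|B_R|-J_L\big\|\le CL^{-1/8}\qquad(L^2\le R\le L^4).$$
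Taking $R=L^4$ shows that $\|J_L-J_{L'}\|\le CL^{-1/8}$ for $L\le L'\le L^2$. Summing along $L,L^2,L^4,\dots$ shows that $J_L$ converges to a finite matrix $J$.

The matrices $L^{-n}\operatorname{Cov}(m^+)$ and $\operatorname{Cov}(\ell_{B_R})/|B_R|$ have the same limit. By Lemma 6, $J$ is positive definite.

### The Gaussian profile

**Lemma 8.** Consider a triangular array of i.i.d. centred variables $X_1,\dots,X_N\ge-1$ with variance $\tau^2/N>0$. If $\tau$ stays bounded and $N\,\mathbb EX_1^4=o(\tau^4)$, then
$$\tfrac12\mathbb E\Big|\prod_i(1+X_i)-1\Big|\sim\Psi(\tau).$$

*Proof.* By Lyapunov's theorem, $\tau^{-1}\sum X_i$ converges in law to a standard normal variable $\zeta$. The fourth moment bound also gives $\tau^{-2}\sum X_i^2\to1$ and $\max|X_i|\to0$ in probability. Passing to a subsequence, we may assume $\tau\to\tau_0$.

If $\tau_0>0$, the product converges in law to $e^{\tau_0\zeta-\tau_0^2/2}$. The quantity in question equals $\mathbb E(1-\prod(1+X_i))_+$. It converges to $\mathbb E(1-e^{\tau_0\zeta-\tau_0^2/2})_+=\Psi(\tau_0)$.

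If $\tau_0=0$, then
$$\Big\|\prod(1+X_i)-1-\sum X_i\Big\|_2^2=(1+\tau^2/N)^N-1-\tau^2=O(\tau^4),$$
and $\frac12\mathbb E|\sum X_i|\sim\tau/\sqrt{2\pi}\sim\Psi(\tau)$. ∎

Now let $p\to0$ and $R\to\infty$. Put $t=(|B_R|\,p^{\mathsf T}Jp)^{1/2}$ and $L=\sqrt R$, so that $|\mathcal I^\pm|\asymp L^n$. By passing to subsequences, it suffices to treat three cases.

*Case 1: $|p|\le R^{-2n}$.* Let $\alpha=p/|p|$. The summands in (15) have variance $\sim L^n\alpha^{\mathsf T}J\alpha$, and by (3) their fourth moments are at most $L^{2n+o(1)}$. Lyapunov's theorem, uniform integrability and (15) with $q=1$ give $\mathbb E|p\cdot\ell_{B_R}|\sim t\sqrt{2/\pi}$. By Lemma 5, $\Delta(p,R)\sim t/\sqrt{2\pi}\sim\Psi(t)$.

*Case 2: $|p|\ge R^{-2n}$ and $t$ is bounded.* Here $|p|=O(L^{-n})$. Apply (5) to $Q_i$, with $\delta=|p|L^{n/2}e^k$. The likelihood ratio of $T_i$ is $1+X_i$, where $X_i=\mathbb E[\Lambda-1|T_i]$, and
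$$\|X_i-p\cdot m_i\|_2\le C\delta^2=o(|p|L^{n/2}),\qquad\|X_i\|_4\le C\delta.$$
With $N=|\mathcal I^-|$, it follows that $N\,\mathbb EX_i^2\sim t^2$ and $N\,\mathbb EX_i^4\le t^4L^{-n+o(1)}$. By Lemma 8, the distance between the laws of $(T_i)_{i\in\mathcal I^-}$ under $\mathbb P_p$ and $\mathbb P$ is $\sim\Psi(t)$.

The same argument applies to $(T_i^+)_{i\in\mathcal I^+}$, because $L^{-n}\operatorname{Cov}(m^+)\to J$. By (S1), (S2) and Lemma 3, $\Delta(p,R)$ lies between these two distances, up to a negligible error. That error is $o(t)$, since $|p|\ge L^{-4n}$. Hence $\Delta(p,R)\sim\Psi(t)$.

*Case 3: $t\to\infty$.* Fix $t_0>0$, and define $R'$ by $|B_{R'}|\,p^{\mathsf T}Jp=t_0^2$. Then $R'\to\infty$, and eventually $R'\le R$. By Case 2,
$$\Delta(p,R)\ge\Delta(p,R')\to\Psi(t_0).$$
Letting $t_0\to\infty$ gives $\Delta(p,R)\to1$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
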